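\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\neqq}{n_{\rm eq}}
\newcommand{\etaobs}{\eta_B^{\rm obs}}
\def\dmatm{\Delta m^2_{\rm atm}}
\def\dmsol{\Delta m^2_{\odot}}
\def\bR{{\bf R}}
\def\bU{{\bf U}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The largest baryon asymmetry from low-energy\\[2mm] leptonic CP violation}\\[1cm]
{\large\bf ABSTRACT}
\end{center}

\begin{quote}
For hierarchical heavy neutrinos and a real Casas--Ibarra matrix, leptogenesis is driven by the phases of the lepton mixing matrix alone. The known limit on the lightest neutrino mass in this scenario, $m\lesssim0.1$~eV, assumes $M_1\lesssim10^{12}$~GeV, yet an asymmetry survives above that scale. From the three-flavor density matrix equations we prove an upper bound on the baryon asymmetry that does not depend on $M_1$. It is the spread of the light neutrino masses times an explicit function of the washout parameter, and it is asymptotically attained for a quasi-degenerate spectrum. When only the $\tau$ Yukawa coupling is retained, we also prove that $M_1>5\times10^9$~GeV, and that an inverted hierarchy with two heavy neutrinos fails at every scale. Without $\Delta L=2$ washout the $0.1$~eV limit is evaded: there are solutions with $m=0.33$~eV. With flavor-averaged $\Delta L=2$ washout we obtain $m<0.17$~eV for a thermal and $m<0.22$~eV for a vanishing initial abundance, for all $M_1$.
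\end{quote}

\section{Introduction}

The heavy Majorana neutrinos $N_i$ of the seesaw mechanism can account both for the small neutrino masses and, through leptogenesis~\cite{FY}, for the baryon asymmetry of the Universe (BAU). Once lepton flavors are distinguished by the plasma~\cite{flavor,Abada}, a BAU can arise even if the total $CP$ asymmetry in the decays vanishes. In particular it can arise when the Casas--Ibarra matrix $\bR$~\cite{CI} is real, so that the Dirac and Majorana phases are the only source of $CP$ violation~\cite{BGJ,PPR}.

Branco, Gonz\'alez Felipe and Joaquim~\cite{BGJ} maximized the BAU over real $\bR$ numerically, using two-flavor Boltzmann equations and $M_1\lesssim10^{12}$~GeV. They found $M_1>3\times10^9$~GeV for a thermal initial $N_1$ abundance ($10^{10}$~GeV for a vanishing one), a narrow window for the inverted hierarchy, and $m\lesssim0.1$~eV for the lightest neutrino mass. The role of $m$ was studied further in Ref.~\cite{MPST}, and that of the Dirac phase in Ref.~\cite{ABD}.

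The restriction on $M_1$ has since been shown to be unjustified. Solving density matrix equations~\cite{DR,BDJM}, Moffat, Pascoli, Petcov and Turner~\cite{MPPT} found that the BAU tends to a nonzero plateau for $M_1\gg10^{12}$~GeV. Granelli, Moffat and Petcov~\cite{GMP} analyzed this plateau and found conditions under which the BAU changes sign on the way to it. Limits derived in the Boltzmann approximation therefore leave out part of the viable parameter space. The need for a density matrix treatment of the neutrino mass bound was stressed in Ref.~\cite{BD}; the recent reanalysis of Ref.~\cite{GW}, which gives $m\lesssim0.15$~eV for complex $\bR$, is unflavored. We are not aware of any limit for real $\bR$ that has been derived for all $M_1$.

In this letter we obtain such limits analytically, with no expansion in the charged-lepton rates and no assumption on the flavor regime. Our main result, Eq.~(\ref{main}), bounds the BAU for three flavors and arbitrary $M_1$, and its coefficient is optimal. With $\tau$ decoherence only, we show that for a thermal initial abundance the BAU has a fixed sign and grows monotonically with $M_1$, and we construct the couplings that maximize it. We then derive the consequences for $M_1$, for the inverted hierarchy and for $m$.

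\section{Leptogenesis with a real $\bR$: bounds at every scale}

We take $M_1\ll M_{2,3}$ and consider the asymmetry produced by $N_1$. The Yukawa couplings are ${\bf Y}_{i\alpha}=\sum_k\sqrt{M_im_k}\,\bR_{ik}\bU^*_{\alpha k}/v$, with $v=174$~GeV and $\bR$ real orthogonal. For numerical values we use $\dmatm\equiv m_{\max}^2-m^2=2.5\times10^{-3}$~eV$^2$, $\dmsol=7.4\times10^{-5}$~eV$^2$ and $0.4\le|\bU_{\tau3}|^2\le0.6$.

We work in the light neutrino mass basis, where $\hat m={\rm diag}(m_1,m_2,m_3)$ and $\langle\alpha|k\rangle=\bU_{\alpha k}$. The lepton coupled to $N_1$ is the real unit vector $\ket c$ with
\begin{equation}
c_k=\bR_{1k}\sqrt{m_k/\tilde m}\,,\qquad \tilde m=\sum_km_k\bR_{1k}^2\in[m,m_{\max}]\,.
\end{equation}
Let $P=\ket c\bra c$, $Q=1-P$, $P_\alpha=\ket\alpha\bra\alpha$ and $b=3M_1/(32\pi v^2)$. The flavored $CP$ asymmetries are~\cite{Abada,BGJ}
\begin{equation}\label{eps}
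\varepsilon_\alpha=-2b\,{\rm Im}\big(\langle c|\alpha\rangle\bra\alpha\hat m\ket c\big)\,.
\end{equation}
This expression holds in any flavor basis, so the $\varepsilon_\alpha$ are the diagonal elements of the matrix
\begin{equation}\label{E}
E=ib\,[\hat m,P]=ib\,\sigma\big(\ket d\bra c-\ket c\bra d\big)\,,\qquad
\sigma\le\tfrac12(m_{\max}-m)\,.
\end{equation}
Here $\sigma$ is the standard deviation of $\hat m$ in the state $\ket c$, and the unit vector $\ket d$ is defined by $Q\hat m\ket c=\sigma\ket d$. Writing $p_\alpha=|\langle\alpha|c\rangle|^2$, and $\sigma_\alpha$ for the standard deviation of $\hat m$ in the state $\ket\alpha$, we have $\varepsilon_\alpha=ib\bra c[P_\alpha,\hat m]\ket c=ib\bra\alpha[\hat m,P]\ket\alpha$. The uncertainty relation $|\langle[A,B]\rangle|\le2\,\Delta A\,\Delta B$ then gives, for any spectrum,
\begin{equation}\label{epsmax}
|\varepsilon_\alpha|\le2b\sqrt{p_\alpha(1-p_\alpha)}\,\min(\sigma,\sigma_\alpha)\,.
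\end{equation}
The scaling with $\sqrt{p_\alpha}$ was noticed in Ref.~\cite{Abada}.

With $z=M_1/T$, the $N_1$ abundance $n$ and the matrix $\Delta$ of $B/3-L$ asymmetries obey
\begin{align}
&S\equiv-n'=D\,(n-\neqq)\,,\qquad\Delta'=ES-{\cal L}\Delta\,,\qquad\Delta(0)=0\,,\nonumber\\
&{\cal L}\Delta=\frac W2\{P,\Delta\}+\sum_\alpha\Lambda_\alpha C_\alpha(\Delta)+W_0\Delta+\frac{W_2}2(\Delta+\Delta^T)\,,\label{DME}
\end{align}
where $C_\alpha(\Delta)=[P_\alpha,[P_\alpha,\Delta]]$ and
\begin{equation}\label{rates}
\neqq=\tfrac12z^2\cK_2\,,\quad D=Kz\frac{\cK_1}{\cK_2}\,,\quad W=\tfrac14Kz^3\cK_1\,,\quad\Lambda_\alpha=\frac{T_\alpha}{M_1}\,.
\end{equation}
The $\cK_i(z)$ are modified Bessel functions, $K=\tilde m/(1.07\times10^{-3}\,{\rm eV})$, $T_\tau=5.92\times10^{11}$~GeV, $T_\mu=2.1\times10^9$~GeV, and $T_e$ is negligible. For $W_0=W_2=0$ these are the equations of Refs.~\cite{BDJM,MPPT,GMP}. We have added two optional $\Delta L=2$ terms with arbitrary rates $W_{0},W_2\ge0$. The first is flavor blind, and the second has the flavor structure of the contact interaction for degenerate light neutrinos. The baryon-to-photon ratio is $\eta_B=c_\eta\Tr\,\Delta(\infty)$, with $c_\eta=\frac34\cdot\frac{28}{79}\cdot\frac1{27}$, and $\etaobs=6.1\times10^{-10}$.

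\paragraph{The general bound.}
Define
\begin{equation}\label{kdef}
\omega(z)=\int_z^\infty\!W\,,\quad h=1-e^{-\omega}\,,\quad\Pi(z,z')=e^{-\frac12\int_z^{z'}W}\,,\quad k(z)=\int_z^\infty\!\Pi(z,z')h(z')\,dz'\,.
\end{equation}
These functions depend on $K$ only. We now prove that, for every $M_1$, $\bU$, real $\bR$ and initial abundance,
\begin{equation}\label{main}
\boxed{\ \frac{|\eta_B|}{\etaobs}\le\frac{\sigma}{m_0}\int_0^\infty|S|\,k\,dz\,,\qquad
m_0=\frac{64\pi v^2\,\etaobs}{3c_\eta\sum_\alpha T_\alpha}=2.12\times10^{-4}\ {\rm eV}\,.\ }
\end{equation}
The proof does not use the explicit form of $D$ and $W$.

Let a dot denote $-d/dz$, and let the Hermitian matrix $G$ solve $\dot G=-{\cal L}G$ with $G(\infty)=1$. Since $\Tr(G\,{\cal L}\Delta)=\Tr(\Delta\,{\cal L}G)$,
\begin{equation}\label{adj}
\Tr\,\Delta(\infty)=\int_0^\infty S\,\Tr(EG)\,dz\,,\qquad|\Tr(EG)|\le2b\sigma\|\mathbf w\|\,,\qquad\mathbf w\equiv QG\ket c\,.
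\end{equation}
The task is to bound $\mathbf w$.

First we show that the spectrum of $G(z)$ lies in an interval of length $h(z)$. For Hermitian $X$, let $\nu(X)$ be the length of the smallest interval containing its spectrum and the origin. This is a norm. Taken separately, the four terms of ${\cal L}$ generate the following maps: $X\to AXA$ with $0\le A\le1$; convex combinations of $X$ and $(1-2P_\alpha)X(1-2P_\alpha)$; multiplication by a number in $[0,1]$; and convex combinations of $X$ and $-X^T$. None of them increases $\nu$, so by the product formula neither does the full evolution. Put $g=\exp[-\int_z^\infty(W+W_0+W_2)]$. The matrix $G-g$ vanishes at infinity and obeys the same equation as $G$ with the source $gWQ$. Hence $\nu(G-g)\le\int_z^\infty gW\le h$.

Next, let $B$ be Hermitian, commute with $P$, and have its spectrum in an interval of length $h$. We claim that
\begin{equation}\label{quarter}
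\|QC_\alpha(B)\ket c\|\le h/4\,.
\end{equation}
Subtracting a multiple of the identity, we may assume that $B\ket c=0$ and $-a_1\le B\le a_2$, with $a_i\ge0$ and $a_1+a_2=h$. Write $\ket\alpha=\sqrt p\,\ket c+\sqrt{1-p}\,\ket{c'}$ with $\langle c|c'\rangle=0$, and set $\beta=\bra{c'}B\ket{c'}$ and $\zeta=4p(1-p)\le1$. Then
\[
QC_\alpha(B)\ket c=\sqrt{p(1-p)}\,\big[B-2(1-p)\beta\big]\ket{c'}\,.
\]
From $(B+a_1)(a_2-B)\ge0$ we get $\|B\ket{c'}\|^2\le(a_2-a_1)\beta+a_1a_2$. Therefore
\begin{align*}
4\|QC_\alpha(B)\ket c\|^2&=\zeta\|B\ket{c'}\|^2-(\zeta\beta)^2\le(a_2-a_1)\zeta\beta-(\zeta\beta)^2+a_1a_2\\
&\le\tfrac14(a_2-a_1)^2+a_1a_2=\tfrac14h^2\,,
\end{align*}
which is Eq.~(\ref{quarter}).

Finally, because $\ket c$ is real,
\[
\dot{\mathbf w}=-\big(\tfrac12W+W_0\big)\mathbf w-\tfrac12W_2(\mathbf w+\mathbf w^*)-\sum_\alpha\Lambda_\alpha QC_\alpha(G)\ket c\,.
\]
The $W_0$ and $W_2$ terms cannot increase $\|\mathbf w\|$. Split $G=B+O$, with $B=PGP+QGQ$ and $O=\mathbf w\bra c+\ket c\mathbf w^\dagger$. The contribution of $O$ cannot increase $\|\mathbf w\|$ either, since $2\,{\rm Re}\,\mathbf w^\dagger C_\alpha(O)\ket c=\Tr[OC_\alpha(O)]\ge0$. The spectrum of $B$ lies between the extreme eigenvalues of $G$, so Eq.~(\ref{quarter}) applies to it. Thus
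\[
-\frac d{dz}\|\mathbf w\|\le-\frac W2\|\mathbf w\|+\frac h4\sum_\alpha\Lambda_\alpha\,,\qquad\text{and so}\qquad\|\mathbf w\|\le\frac k4\sum_\alpha\Lambda_\alpha\,.
\]
Inserting this in Eq.~(\ref{adj}) proves Eq.~(\ref{main}), because $M_1$ cancels in the product $b\Lambda_\alpha$.

\paragraph{Two flavors: sign, monotonicity and saturation.}
We now keep only $\Lambda\equiv\Lambda_\tau$, which changes $m_0$ by $0.4\%$, and set $W_0=W_2=0$. Write
\[
\ket\tau=\sqrt p\,\ket c+\sqrt{1-p}\,\ket{c'}\,,\qquad\ket\perp=\sqrt{1-p}\,\ket c-\sqrt p\,\ket{c'}\,,
\]
and put $\cos\theta=2p-1$ with $0<\theta<\pi$ (for $p=0,1$ no BAU is produced). The matrix $G$ is real on the plane of these vectors and equals the identity on the third direction. In terms of $u=G_{cc}$, $s=G_{c'c'}$, $w=-G_{c'c}$ and
$q=-G_{\perp\tau}=\frac12(s-u)\sin\theta-w\cos\theta$, its evolution is
\begin{equation}\label{usw}
\dot u=-Wu+\Lambda q\sin\theta\,,\qquad\dot s=-\Lambda q\sin\theta\,,\qquad\dot w=-\tfrac12Ww+\Lambda q\cos\theta\,.
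\end{equation}
In the flavor basis the same system reads
\begin{align}
\dot G_{\tau\tau}&=-pWG_{\tau\tau}+\tfrac12Wq\sin\theta\,,\qquad
\dot G_{\perp\perp}=-(1-p)WG_{\perp\perp}+\tfrac12Wq\sin\theta\,,\nonumber\\
\dot q&=-\big(\Lambda+\tfrac12W\big)q+\tfrac14W(G_{\tau\tau}+G_{\perp\perp})\sin\theta\,.\label{coop}
\end{align}
All off-diagonal coefficients in Eqs.~(\ref{coop}) are non-negative, so the three unknowns stay non-negative. They are also non-increasing in $\Lambda$, since the difference of the solutions for $\Lambda_1<\Lambda_2$ obeys a system of the same type with the source $(\Lambda_2-\Lambda_1)q\ge0$. At $\Lambda=0$ the solution is $u=e^{-\omega}$, $s=1$, $w=0$. For any $\Lambda$ we thus have $0\le\hat q\equiv2q/\sin\theta\le h$ and $u+s\le1+e^{-\omega}$.

From Eq.~(\ref{E}), $\Tr(EG)=-2w\,{\rm Re}\,E_{cc'}$ and $\varepsilon_\tau=\sin\theta\,{\rm Re}\,E_{cc'}$. Integrating the equation for $w$ gives the exact representation
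\begin{equation}\label{exact}
\eta_B=c_\eta\Lambda\,(1-2p)\,\varepsilon_\tau\int_0^\infty S\,k_\Lambda\,dz\,,\qquad k_\Lambda(z)=\int_z^\infty\Pi(z,z')\,\hat q(z')\,dz'\,.
\end{equation}
The kernel $k_\Lambda$ increases to $k$ as $\Lambda\to0$. Moreover, $j=\hat q+\Lambda k_\Lambda$ obeys $-j'=\frac12W(u+s-j)$, while $\dot h=\frac12W(1+e^{-\omega}-h)$. Hence $j\le h$, and
\begin{equation}\label{kbound}
0\le k_\Lambda\le\min(k,1/\Lambda)\,.
\end{equation}

For $0\le n(0)\le1$ the source is $S=S_{\rm th}-[1-n(0)]S_{\rm p}$. Here $S_{\rm th}$ is the source for a thermal initial abundance, and $S_{\rm p}=De^{-t}$, with $t=\int_0^zD$, describes the production of $N_1$. Both are non-negative and integrate to one. Since $\Lambda\varepsilon_\tau$ is independent of $M_1$, we conclude that \emph{for a thermal initial abundance $\eta_B$ has the sign of $(1-2p)\varepsilon_\tau$ at all scales, and $|\eta_B|$ increases monotonically with $M_1$}. The limit $M_1\to\infty$ is the plateau of Refs.~\cite{MPPT,GMP}, which is therefore the supremum over $M_1$.

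Let $\Phi_{\rm th}(K)=\int S_{\rm th}k\,dz$ and $\Phi_{\rm p}(K)=\int S_{\rm p}k\,dz$. Equations (\ref{epsmax}), (\ref{exact}) and (\ref{kbound}), together with $|1-2p|\sqrt{p(1-p)}\le\frac14$, give
\begin{equation}\label{two}
\frac{|\eta_B|}{\etaobs}\le\frac{\min(\sigma,\sigma_\tau)}{m_0}\,\min\Big(\Phi,\frac{M_1}{T_\tau}\Big)\,.
\end{equation}
Here $\Phi=\Phi_{\rm th}$ for $n(0)=1$, and $\Phi=\max(\Phi_{\rm th},\Phi_{\rm p})$ for any $0\le n(0)\le1$. A nonzero $W_0$ multiplies $S_{\rm th}$ and $S_{\rm p}$ by $\exp(-\int_z^\infty W_0)$ and so preserves this bound.

To saturate it, let $m>0$ and choose
\begin{equation}\label{opt}
\ket c=\Big[\sqrt p\pm i\sqrt{1-p}\ \frac{\hat m-\bra\tau\hat m\ket\tau}{\sigma_\tau}\Big]\ket\tau\,,\qquad p=\frac{2-\sqrt2}4\,.
\end{equation}
For any mixing angles and Dirac phase, the two Majorana phases can be chosen so that this vector is real up to an overall phase. It is then realized by $\bR_{1k}\propto c_k/\sqrt{m_k}$. Equation (\ref{eps}) gives $\varepsilon_\tau=\mp2b\sqrt{p(1-p)}\,\sigma_\tau$, and therefore
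\begin{equation}\label{sat}
\lim_{M_1\to\infty}\frac{\eta_B}{\etaobs}=\mp\frac{\sigma_\tau}{m_0}\Big\{\Phi_{\rm th}-[1-n(0)]\,\Phi_{\rm p}\Big\}\,.
\end{equation}
For a thermal abundance this equals the upper bound $\sigma_\tau\Phi_{\rm th}/m_0$ at the same $K$. For quasi-degenerate neutrinos, $K$ is confined to an interval of relative width $\dmatm/2m^2$, so this determines the maximal BAU over $M_1$, $\bR$ and the phases up to that variation of $K$. For a vanishing abundance the bound is approached as $K\to\infty$, because $\Phi_{\rm th}/\Phi_{\rm p}\to0$, as we show next.

\paragraph{The washout functions.}
The integrals defining $\Phi_{\rm th}$ and $\Phi_{\rm p}$ satisfy
\begin{align}
\Phi_{\rm th}&\le22.4/K+0.009\quad(K\ge40)\,,\qquad\Phi_{\rm th}\le17.3/K+0.009\quad(K\ge210)\,,\label{thup}\\
\Phi_{\rm p}&\le1.69\,K^{-1/3}+(26/K)\,e^{-K/41}\quad(K\ge40)\,,\label{pup}\\
\Phi_{\rm p}&\ge1.27\,K^{-1/3}\,,\qquad\Phi_{\rm th}\ge\frac4K\Big[\frac13\ln\frac K{35}+1.9\Big]\quad(K\ge149)\,.\label{low}
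\end{align}
To prove this, put $r=\cK_1/\cK_2$ and $f=-\neqq'=\frac12z^2\cK_1$, so that $W=\frac12D\neqq=\frac12Kzf$. We use the standard facts that $r$ and $\cK_0/\cK_1$ increase, while $z\cK_1\le1$ and $r/z\le\frac12$ decrease. In particular $W'/W=2/z-\cK_0/\cK_1$ decreases, so $W$ is log-concave and $W/\omega$ increases. Integration by parts gives $\omega\ge\frac14K(z^3+z^2)\cK_2$. For $z\le1$ one has $W\ge0.15Kz^2$, $\neqq>0.81$ and $0.123Kz^3\le t\le Kz^3/6$.

(a) \emph{The kernel.} Changing the integration variable in Eq.~(\ref{kdef}) to $\omega(z')$ and using the monotonicity of $W/\omega$, we find $\frac12Wk\le F(\omega/2)$, where
\[
F(y)=2ye^{-y}\int_0^y\frac{\sinh y'}{y'}\,dy'\le y\,,\qquad F'=\Big(\frac1y-1\Big)F+1-e^{-2y}\,.
\]
One has $F(3)=1.486$. The right-hand side of the differential equation is positive at $F=1.49$ for $y\le3$, and negative at $F=3/2$ for $y\ge3$. Hence $F<3/2$ everywhere. Also, $1+2/y$ is a supersolution for $y\ge4$. Altogether,
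\begin{equation}\label{H}
\tfrac12Wk\le\min\big(\omega/2,\ 3/2,\ 1+4/\omega\big)\,.
\end{equation}

(b) \emph{The thermal source.} Let $\psi=S_{\rm th}/f$ and $\xi=zD$. In $n-\neqq=\int_0^zf(z')e^{t(z')-t(z)}dz'$ we may use $f(z')\le z'/2$ and $t(z)-t(z')\ge\xi(z^2-z'^2)/3z^2$. This gives the first of the relations
\[
\psi\le\frac{3(1-e^{-\xi/3})}{2z\cK_1}\,,\qquad z\psi'=(1+zr)\psi-\xi(\psi-1)\,,
\]
and the second is the equation for $n$. For $K\ge40$, $\xi$ reaches $3.6$ at some $z\le0.6$, and up to that point $\psi<1.35$. Beyond it $\xi>3(1+zr)$, so $\psi$ cannot cross $3/2$. For $K\ge150$, $\xi$ reaches $4.3$ at some $z\le0.4$ with $\psi<1.31$, and afterwards $\xi>4(1+zr)$. Thus
\begin{equation}\label{psi}
S_{\rm th}\le\tfrac32f\quad(K\ge40)\,,\qquad S_{\rm th}\le\tfrac43f\quad(K\ge150)\,.
\end{equation}

(c) \emph{Proof of Eq.~(\ref{thup}).} Take $a=3/2$ in general, and $a=1.1$ if $K\ge210$, in which case $\omega(5)>40$. By Eq.~(\ref{H}) and $\dot k\le1$, we have $k\le\bar k$, where
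\[
\bar k=\frac{2a}{W(0.4)}+0.4-z\,,\qquad\frac{2a}W\,,\qquad\frac3W\,,\qquad1.38
\]
on $[0,0.4]$, $[0.4,5]$, $[5,9]$ and $[9,\infty)$, respectively. The last value follows from $\omega/W\le|W/W'|_{z=9}$. Integration by parts gives $\Phi_{\rm th}\le\int f\bar k\,dz+\int(n-\neqq)\,d\bar k$. The first term is at most
\[
\frac{0.4^3}{12}+\frac{4a}K\Big[\frac1{0.8\,\cK_1(0.4)}+\ln12.5\Big]+\frac6K\ln1.8+1.38\,\neqq(9)\le\frac{12.4a+3.53}K+0.0089\,.
\]
In the second term, $\bar k$ decreases for $z<2$. For $z>2$ we have $\bar k'\le3/W$ and, by Eq.~(\ref{psi}), $n-\neqq\le3W/(K^2z^2r)$ with $r>0.55$. The smooth part and the jump at $z=5$ then add less than $9/K^2$, and the jump at $z=9$ adds less than $10^{-4}$. This proves Eq.~(\ref{thup}). Applying Eqs.~(\ref{H}) and (\ref{psi}) in the same way, with break points $K^{-1/3}$ and $2\ln K$, gives $\Phi_{\rm th}=O(\ln K/K)$.

(d) \emph{Proof of Eq.~(\ref{pup}).} The function $x_{\rm p}(z)=\int_0^z\Pi(z',z)S_{\rm p}(z')\,dz'$ obeys $dx_{\rm p}/dt=e^{-t}-\neqq x_{\rm p}/4$. Hence
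\begin{equation}\label{xp}
x_{\rm p}\ge\tfrac43\big(e^{-t/4}-e^{-t}\big)\quad(\text{all }z)\,,\qquad x_{\rm p}\le\tfrac54\big(e^{-t/5}-e^{-t}\big)\quad(z\le1)\,.
\end{equation}
With $t_0=Kz^3/6$, define
\[
J(\gamma)=\int_0^\infty\frac{e^{-\gamma t_0}-e^{-t_0}}{1-\gamma}\,dz=\Gamma\big(\tfrac43\big)\Big(\frac6K\Big)^{1/3}\frac{\gamma^{-1/3}-1}{1-\gamma}\,.
\]
For $z\le1$ we have $k\le k_0+\Pi(z,1)k(1)$, where $k_0(z)=\int_z^\infty e^{-0.15[t_0(z')-t_0(z)]}dz'$. Since $k_0$ decreases and $t\le t_0$, it follows that $\int S_{\rm p}k_0\,dz\le J(0.15)<1.69K^{-1/3}$. Equations (\ref{H}) and (\ref{xp}) give $x_{\rm p}(1)k(1)\le(25/K)e^{-K/41}$. The region $z>1$ contributes at most $6\int_1^\infty e^{-t}dz/\neqq$. The integrand decays at the rate $(Kz-1)r\ge0.37(K-1)$, so this is below $e^{-K/41}/K$. The three terms add up to Eq.~(\ref{pup}).

(e) \emph{Proof of Eq.~(\ref{low}).} We have $\Phi_{\rm p}=\int x_{\rm p}h\,dz$. From $D\le Kz^2/2$ and $t\ge zD/3$ we get $D^3\le9Kt^2/2$. Changing variable to $t$ and using Eq.~(\ref{xp}) then gives $\int x_{\rm p}\,dz\ge J(1/4)>1.2708K^{-1/3}$. Restricting to $z\le2$ and inserting $h$ leaves this above $1.27K^{-1/3}$, because $t(2),\omega(2)>100$.

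Since $f/D$ decreases, $S_{\rm th}\ge f(1-e^{-t})$. Using $f=2W/Kz$ and integrating by parts, we obtain
\[
\Phi_{\rm th}\ge\frac4K\int_0^\infty\big(1-e^{-t}-x_{\rm p}\big)\,h\,\frac{dz}z\,.
\]
The bracket increases with $z$, and exceeds $0.966$ at $z=1$. As $\omega(8)>3.97$, the interval $[1,8]$ contributes more than $0.966\times0.98\ln8>1.96$ to the integral. On $[0,1]$, where $1-h<e^{-0.8K}$, Eq.~(\ref{xp}) gives a contribution of at least $\frac13[\ln(0.123K)+\gamma_E-\frac54\ln5]>\frac13\ln(K/35)$. This completes the proof.

\paragraph{The heavy neutrino mass and the inverted hierarchy.}
Since $\sigma\le\frac12(\dmatm)^{1/2}$, Eq.~(\ref{two}) requires
\begin{equation}\label{M1}
M_1\ge T_\tau\,m_0/\sigma>5\times10^9\ {\rm GeV}
\end{equation}
for either mass ordering, any $m$ and any $0\le n(0)\le1$.

For an inverted hierarchy with $m_3=0$, the vectors $\ket c$ and $\ket d$ span the $(1,2)$ plane and $\sigma\le3.73\times10^{-4}$~eV. Then $|\varepsilon_\tau|\le2b\sigma\sqrt{p(1-|\bU_{\tau3}|^2-p)}\le2b\sigma\sqrt{0.6\,p(1-p)}$, so Eq.~(\ref{two}) holds with $\sqrt{0.6}\,\sigma$ in its numerator. This requires $M_1>4\times10^{11}$~GeV. If there are only two heavy neutrinos, then $\bR_{13}=0$ and $K\ge46$. Equations (\ref{thup}) and (\ref{pup}) give $\Phi<0.66$, and hence
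\begin{equation}
|\eta_B|<0.9\,\etaobs\qquad\text{for every }M_1\,.
\end{equation}
The failure of this case was found in the Boltzmann approximation in Ref.~\cite{PPR}, and the two-neutrino model was studied numerically with density matrices in Ref.~\cite{GMP}. Here the exclusion is proved for all scales and phases.

\paragraph{The absolute neutrino mass scale.}
Our upper bounds on $\sigma$ and $\Phi$ decrease with $m$, so each exclusion needs to be checked at one value only. At $m=0.25$~eV we have $\sigma\le2.48\times10^{-3}$~eV and $K\ge233$. For a thermal abundance, Eqs.~(\ref{main}) and (\ref{thup}) then give $|\eta_B|<0.98\,\etaobs$, with three flavors and any $W_{0,2}$. Similarly, at $m=0.61$~eV, Eqs.~(\ref{two}), (\ref{thup}) and (\ref{pup}) give $|\eta_B|<0.99\,\etaobs$ for any $0\le n(0)\le1$.

In the opposite direction, the separation of $m_3$ from $m_{1,2}$ implies
\[
\sigma_\tau\ge\sqrt{0.24}\;\frac{\dmatm-\dmsol}{2m_{\max}}\,.
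\]
For $m=0.16$~eV this gives $\sigma_\tau>3.54\times10^{-3}$~eV, while $149<K<157$ and $\Phi_{\rm th}>0.061$. For $m=0.33$~eV it gives $\sigma_\tau>1.78\times10^{-3}$~eV, while $308<K<312$ and $\Phi_{\rm p}-\Phi_{\rm th}>0.122$. The modulus of Eq.~(\ref{sat}) exceeds one for $n(0)=1$ in the first case and for $n(0)=0$ in the second. By continuity, the couplings (\ref{opt}) reproduce the observed BAU at some finite $M_1$. The $0.1$~eV limit therefore does not hold for the equations without $\Delta L=2$ washout.

That washout cannot be ignored at such large $m$ and $M_1$. We include it in the flavor-averaged form of Ref.~\cite{BDP}, $W_0=\lambda/z^2$ with $\lambda=0.186\,(M_1/10^{10}\,{\rm GeV})\sum_km_k^2/{\rm eV}^2$, keeping two flavors. The sources in Eq.~(\ref{exact}) acquire the factor $e^{-\lambda/z}$. The combination
\begin{equation}
\mu\equiv\lambda\Lambda=11.0\,\sum_km_k^2/{\rm eV}^2
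\end{equation}
is independent of $M_1$, and we can bound the BAU in terms of it alone.

Equations (\ref{usw}) with $q\ge0$ imply $w\cos\theta\ge0$, $u\ge e^{-\omega}$ and $s\le1$. Hence $q\le\frac12sh\sin\theta$ and $4\Lambda q^2/h\le2\Lambda qs\sin\theta=(s^2)'$, which integrates to
\begin{equation}\label{L2}
\int_0^\infty\frac{q^2}h\,dz\le\frac1{4\Lambda}\,.
\end{equation}
The thermal term in Eq.~(\ref{exact}) obeys $|\eta_B^{\rm th}|/\etaobs\le(4\sigma/m_0)\int xq\,dz$, where $x(z)=\int_0^z\Pi(z',z)S_{\rm th}(z')e^{-\lambda/z'}dz'$. Apply the Cauchy--Schwarz inequality to $x$ with the weight $\frac12W\Pi\,dz'$, whose total mass is at most one. Using Eqs.~(\ref{H}) and (\ref{psi}), we find for $K\ge150$
\[
\int_0^\infty x^2h\,dz\le\int_0^\infty\Big(\frac{2S_{\rm th}}W\Big)^2e^{-2\lambda/z}\,\frac{Wk}2\,dz\le\frac32\Big(\frac{16}{3K}\Big)^2\frac1{2\lambda}\,.
\]
A second application of Cauchy--Schwarz, now with Eq.~(\ref{L2}), bounds $\int xq\,dz$ by $4/(K\sqrt{3\mu})$.

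For the production term we use $\Lambda k_\Lambda\le1$, $\lambda e^{-\lambda/z}\le z/e$ and $\int zS_{\rm p}\,dz=\int e^{-t}dz\le1.8K^{-1/3}$. The two results are
\begin{equation}\label{DL2}
\frac{|\eta_B^{\rm th}|}{\etaobs}\le\frac{16\,\sigma}{m_0K\sqrt{3\mu}}\,,\qquad
\frac{|\eta_B^{\rm p}|}{\etaobs}\le\frac{1.8\,\sigma}{e\,m_0\,\mu\,K^{1/3}}\qquad(K\ge150)\,.
\end{equation}
They fall as $m^{-3}$ and $m^{-10/3}$, respectively. Inserting the extreme values of $\sigma$, $K$ and $\mu\ge11.0\,(3m^2+\dmatm)/{\rm eV}^2$, the first is $0.997$ at $m=0.17$~eV and the second is $0.91$ at $m=0.22$~eV. The two terms enter $\eta_B$ with opposite signs, so the larger one bounds the total. Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
Flavors & $\Delta L=2$ washout & $n(0)$ & Bound on $m$ (eV) & Solution at $m$ (eV)\\
\hline
three & any $W_0,W_2$ & 1 & $<0.25$ & \\
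two & none & 1 & $<0.25$ & $0.16$\\
two & none & 0 & $<0.61$ & $0.33$\\
two & $W_0=\lambda/z^2$ & 1 & $<0.17$ & \\
two & $W_0=\lambda/z^2$ & $[0,1]$ & $<0.22$ & \\
\hline
\end{tabular}
\caption{Limits on the lightest neutrino mass, valid for all $M_1$, all real $\bR$, all phases and both mass orderings.}\label{tab}
\end{table}

\section{Conclusion}

We have shown that the BAU generated by low-energy $CP$ violation with a real $\bR$ has an upper limit that cannot be lifted by raising the seesaw scale. The limit is fixed by the spread of the light neutrino masses and by the washout parameter. It holds through all flavor transitions, and it is approached by the explicit couplings of Eq.~(\ref{opt}) for quasi-degenerate neutrinos. With $\tau$ decoherence only and a thermal initial abundance, the high-scale plateau of Refs.~\cite{MPPT,GMP} is the largest value that the BAU takes.

Compared with Ref.~\cite{BGJ}, the restriction $M_1\lesssim10^{12}$~GeV is removed and the numerical maximization is replaced by exact inequalities. Within the two-flavor equations, the thermal lower limit on $M_1$ becomes $5\times10^9$~GeV instead of $3\times10^9$~GeV, and the inverted-hierarchy window is closed for two heavy neutrinos. We do not recover the stronger limit $M_1>10^{10}$~GeV found there for a vanishing abundance. Our limits on $m$ are numerically weaker than $0.1$~eV and than current cosmological limits, and we do not claim that those in Table~\ref{tab} are optimal. They do cover every $M_1$, and the explicit solutions show that no $0.1$~eV limit can follow from the density matrix equations unless $\Delta L=2$ washout is included.

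All our statements refer to Eqs.~(\ref{DME}). Like the analyses they extend, these equations omit spectator processes and thermal corrections, which can change the BAU substantially~\cite{GW}. We have also left out the asymmetries produced by $N_{2,3}$ and the running of the couplings, which can generate a total $CP$ asymmetry~\cite{XZ}. The low-scale solutions of Refs.~\cite{MPPT,GKP} use a non-real $\bR$ and are not affected. Since Eq.~(\ref{main}) holds for arbitrary decay and washout rates, improved rates with the same flavor structure can be inserted into it directly.

\end{document}
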